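# Blind Chaos Control Locates Periodic Orbits in Noise with Optimal Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract:** Truncation (PPF) control can locate every orbit of a given period in an unknown noisy system of any dimension, provided the orbits are nondegenerate. Only the record of which stimuli took effect is needed. The error after $n$ beats is of order $n^{-1/2}$, a rate that passive observation cannot reach. We also find the smallest constant that any control protocol can achieve at this rate, and show that it can be achieved blindly.

---

Irregular firing in heart tissue [1] and in brain slices [2] can be made periodic by stimuli timed according to PPF control, a variant of the OGY method [3]. The method was designed to exploit an unstable periodic orbit, but its success does not show that such an orbit exists. A stimulus simply cuts an interval short, and this alone can regularize a one-dimensional map [4] or a random sequence [5]. Locating the orbits is a separate problem, and passive methods [6] must rely on the few data that fall near them.

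Kaplan [7] proposed to use the control itself as the measuring instrument. For linearized two-dimensional dynamics he showed that the controlled system bifurcates when the imposed interval crosses a natural fixed point. He treated longer periods numerically, by stimulating once per cycle. In his noisy Hénon example, three of the four points of the period-4 orbit could not be seen. Christini and Kaplan [8] refined the fixed point by linear regression during control, and Slutzky, Cvitanović and Mogul [9] tested candidate fixed points by forcing the state onto them. Control-based continuation [10] finds orbits by Newton iteration when two-sided feedback is available. To our knowledge, none of these methods comes with a guarantee that all orbits are found in noise, or with an optimal error bound.

In this Letter, we give both. We replace the bifurcation by a criterion that remains exact in noise, for any period and any number of delays, and use it to find all the orbits with error of order $n^{-1/2}$. We then prove that sparser stimulation, including the once-per-cycle scheme, must converge more slowly. Finally, we determine the best possible constant and attain it without prior knowledge of the dynamics.

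Scale the intervals $s_t$ to lie in $[0,1]$ and let $z_t=(s_t,\dots,s_{t-d+1})$ be the state. Left alone, the system produces a next interval $\tau_{t+1}$ with probability density $k(z_t,\cdot)$. We assume that the kernel $k$ is positive and twice continuously differentiable on $[0,1]^{d+1}$. The noise need not be small, additive or independent of the state. Put

$$Q(z,c)=\int_c^1 k(z,s)\,ds ,$$

and define the underlying map $f$ as the median, $Q(z,f(z))=\tfrac12$. For symmetric additive noise, this is the usual noise-free map.

The controller chooses a threshold $c_t$ and stimulates if no spike has occurred by then, so that

$$s_{t+1}=\min\{\tau_{t+1},\,c_t\}. \tag{1}$$

The beat is a *capture* if $\tau_{t+1}>c_t$ and an *escape* otherwise. Setting $c_t=1$ turns the control off. A *protocol* chooses each threshold from the past record, possibly at random, and reports its estimates after $n$ beats. It is *blind* if it is given no information about $k$ other than $d$.

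Consider a pattern $x=(x_1,\dots,x_p)$ of intervals, with indices taken modulo $p$. Write $Z_i(x)=(x_i,\dots,x_{i-d+1})$ and $R_i(x)=f(Z_i(x))-x_{i+1}$. Without noise, pacing with the pattern $x$ sustains capture when every $R_i$ is positive. For $p=1$ and $d=2$, near a fixed point $s^\star$ with eigenvalues $\lambda_s$ and $\lambda_u$, we have $R\approx(1-\lambda_s)(1-\lambda_u)(s^\star-x)$. This gives the sign rules of Ref. [7], and the bifurcation is the loss of capture at $R=0$.

Noise blurs this boundary. However, after $d$ consecutive captures the state equals $Z_i(x)$ *exactly*, whatever the noise has done. The next beat is then captured with probability $Q(Z_i(x),x_{i+1})$. Define

$$G_i(x)=Q(Z_i(x),x_{i+1})-\tfrac12 . \tag{2}$$

Since $G_i$ has the sign of $R_i$, *a pattern is an orbit of $f$ if and only if, at every phase, a run of $d$ captures is followed by another capture with probability one half.*

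At a solution $x^\star$ of $G=0$, differentiating the definition of $f$ gives the Jacobian of $G$ as

$$D=\mathrm{diag}\big(k(Z_i(x^\star),x^\star_{i+1})\big)\,J,$$

where $J$ is the Jacobian of $R$. A null vector of $J$ is a $p$-periodic solution of the linearized dynamics. Hence $D$ is invertible unless the $p$-step map has an eigenvalue equal to 1. We assume that no solution is degenerate in this way. No other condition is placed on the eigenvalues.

The solutions are then finite in number, and they lie in the interior of $[0,1]^p$ because medians do. Invertibility near the solutions and compactness elsewhere give

$$\mathrm{dist}(x,\{G=0\})\le C\,|G(x)| . \tag{3}$$

Here and below, constants do not depend on $n$, and $n$ is large. We write $L=\lceil\log n\rceil$, and say that an event has *overwhelming probability* if it fails with probability $O(n^{-m})$ for every $m$. Estimates are projected onto $[0,1]^p$, so such failures do not affect the mean square errors. Our first result is the following.

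> **(A)** There is a blind protocol, using only the record of captures and escapes, that with overwhelming probability returns one estimate for each solution of $G=0$ and no others. Each estimate has mean square error $O(1/n)$. These bounds are uniform over all kernels in a small $C^2$ neighborhood of $k$.

To *force* the state to a point $z$, apply the $d$ thresholds that spell out $z$, and repeat this block until all $d$ capture. To *test* phase $i$ of a pattern $x$, force the state to $Z_i(x)$, apply the threshold $x_{i+1}$, and note whether it captures. Repeated tests are independent coin tosses with success probability $G_i(x)+\tfrac12$. The problem has thus become one of finding roots from binary responses, as in stochastic approximation [11].

The protocol begins with a search of the box $B=[0,1-1/L]^p$, which contains all the solutions. Each threshold used captures with probability at least $1/(CL)$, so with overwhelming probability no test takes more than $L^{d+3}$ beats. By Hoeffding's inequality [12], the average of $\lceil n^{4/5}L^2\rceil$ tests measures $G_i(x)$ to within $n^{-2/5}$, except with probability $2e^{-2L^2}$. Differences with step $n^{-1/5}$ then measure the Jacobian to within $O(n^{-1/5})$.

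From each point of a grid of mesh $1/L$ in $B$, take $L$ Newton steps with freshly measured values. Project onto $B$ after each step, and abandon the run if a measured Jacobian is singular. Measure $G$ and its Jacobian at each endpoint, and keep the endpoints where the measured $|G|$ is at most $Ln^{-2/5}$. Of kept points lying within $n^{-1/3}$ of one another, retain only one. The number of measurements is a power of $L$, so with overwhelming probability all are accurate and the search takes fewer than $n^{9/10}$ beats.

Every solution is within $O(1/L)$ of a grid point. By Taylor's theorem, a Newton step takes a small error $\varepsilon$ to at most

$$C(\varepsilon^2+n^{-1/5}\varepsilon+n^{-2/5}).$$

When $\varepsilon=O(1/L)$, this is at most $\varepsilon/10+Cn^{-2/5}$. The run therefore ends within $O(n^{-2/5})$ of the solution, and its endpoint is kept. Conversely, Eq. 3 puts every kept point within $O(Ln^{-2/5})$ of a solution. We are left with exactly one point $\tilde x$ and one measured Jacobian $\tilde D$ for each $x^\star$, with

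$$|\tilde x-x^\star|=O(Ln^{-2/5}),\qquad \|\tilde D-D\|=O(n^{-1/5}). \tag{4}$$

The remaining beats are used to obtain a better measurement $\hat G$ of $G(\tilde x)$. The final estimate is $\hat x=\tilde x-\tilde D^{-1}\hat G$. Since $G(\tilde x)=D(\tilde x-x^\star)+O(L^2n^{-4/5})$, Eq. 4 gives

$$\hat x-x^\star=-\tilde D^{-1}\big(\hat G-G(\tilde x)\big)+O(Ln^{-3/5}). \tag{5}$$

For (A), simply test all phases of all the patterns $\tilde x$ in rotation. These patterns stay away from 1, so the tests have bounded mean duration and geometric tails. Each phase therefore receives at least $n/C$ tests with overwhelming probability. The centered sum of its outcomes is a martingale with variance at most $n/4$, so the error in $\hat G$ has mean square $O(1/n)$. All the constants, including that of Eq. 3, persist under small $C^2$ changes of $k$. This proves (A).

If the last stage uses a fixed number $N$ of tests per phase, with $N$ proportional to $n$, then Eq. 5 and the central limit theorem show that $\hat x$ is asymptotically normal, with

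$$\mathrm{Cov}(\hat x)\sim\frac{1}{4N}\,D^{-1}D^{-\mathsf T}. \tag{6}$$

Cyclic shifts, and orbits whose period is a proper divisor of $p$, can be recognized by comparing patterns to within $n^{-1/3}$. In particular, the protocol also reports correctly when there is no orbit of least period $p$.

The runs of $d$ consecutive captures are essential. From now on, fix an orbit $x^\star$ of least period $p$ and write $y_i=Z_i(x^\star)$ for its $p$ distinct states. For a nearby kernel $k'$, let $x^\star(k')$ be the continuation of this orbit.

> **(B)** Let $k$ be of class $C^\beta$, with $\beta\ge2$ an integer, and let $0\le r\le d$. Suppose a protocol never makes more than $r$ captures in $d$ consecutive beats. Then, over any small fixed $C^\beta$ neighborhood of $k$, its worst root-mean-square error in locating the orbit is at least $C^{-1}n^{-\beta/(2\beta+d-r)}$.

The proof adapts the local perturbation argument of nonparametric regression [13]. Take a smooth bump $b$ supported in $[-1,1]^d$ with $b(0)=1$. Take a smooth function $\chi$ with $\int_0^1\chi=0$ and $\int_{x_2^\star}^1\chi\ne0$, and set

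$$k'(z,s)=k(z,s)+\delta\,h^\beta\,b\big((z-y_1)/h\big)\,\chi(s).$$

For a small fixed $\delta$, this is a kernel in the given neighborhood for every $h\le1$. Its function $G'$ is Lipschitz uniformly in $h$, and $|G_1'(x^\star)|$ is a nonzero constant times $h^\beta$. The orbit therefore moves by at least $h^\beta/C$.

The two kernels differ only when the state is in the cube of half-width $h$ around $y_1$. There, one beat contributes at most $Ch^{2\beta}$ to the Kullback–Leibler divergence between the two records, since truncation cannot increase the divergence. For the state to be in the cube, at least $d-r$ of the last $d$ beats must have escaped and landed in specified windows of width $2h$. Each such event has conditional probability at most $2h\max k$. After the first $d$ beats, the state is thus in the cube with probability at most $\binom dr(2h\max k)^{d-r}$.

The total divergence is at most $Ch^{2\beta}(nh^{d-r}+d)$, which is bounded when $h=n^{-1/(2\beta+d-r)}$. By the two-point bound [14], under one of the two kernels the error is at least $h^\beta/(2C)$ with probability bounded away from zero. This proves (B). Table 1 lists the main cases.

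| Stimulation | $r$ | Lower bound on error | For $d=\beta=2$ |
|---|---|---|---|
| None | $0$ | $n^{-\beta/(2\beta+d)}$ | $n^{-1/3}$ |
| At least $d$ beats apart | $1$ | $n^{-\beta/(2\beta+d-1)}$ | $n^{-2/5}$ |
| Unrestricted | $d$ | $n^{-1/2}$ | $n^{-1/2}$ |

*Table 1: Limits on the accuracy with which an orbit can be located in $n$ beats, up to constant factors. For $d=2$, the second row includes stimulation on every second, third or fourth beat as in Ref. [7], however the data are analyzed. The last row is attained by (A).*

The rate in (A) is therefore optimal, but the constant need not be. A controller might return to the orbit sooner by a well-chosen route, or make use of the lengths of escaped intervals. To account for every such possibility, we describe a controller by how often it uses each pair $(z,c)$. This device is known in experimental design for finite Markov chains [15]. Here the state is continuous, and what matters is the probability that truncation can place on single points.

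Call a probability distribution $\mu$ on pairs $(z,c)$ *stationary* if drawing $(z,c)$ from $\mu$ and running one beat of Eq. 1 yields a new state distributed like $z$. One beat depends weakly continuously on $(z,c)$, so the set $\mathcal S$ of stationary distributions is convex and weakly compact. Define

$$\mu_i(s)=\mu\{z=y_i,\ c\ge s\},\qquad \kappa_i=\tfrac14\,|D^{-1}e_i|^2,$$

where $e_i$ is the $i$th unit vector, and

$$V(\mu)=\sum_{i=1}^p\kappa_i\int_0^{x^\star_{i+1}}\frac{k(y_i,s)\,ds}{Q(y_i,s)^2\,\mu_i(s)},\qquad V^\star=\inf_{\mu\in\mathcal S}V(\mu). \tag{7}$$

The integral has the form of Greenwood's variance for censored lifetimes [16]. If the threshold at $y_i$ is never below $x^\star_{i+1}$, it equals the reciprocal of the fraction of beats spent at $y_i$.

For any protocol, every weak limit of the time-averaged distribution of $(z_t,c_t)$ belongs to $\mathcal S$. Indeed, for continuous $\phi$ the average of $\phi(z_{t+1})-\phi(z_t)$ telescopes to $O(1/n)$. This remains true if the kernel varies with $n$ and tends uniformly to $k$. Periodic pacing at $x^\star$ gives such a limit $\mu^0$ with every $\mu^0_i(x^\star_{i+1})>0$, so $V^\star$ is finite.

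To exclude protocols that merely guess the answer for one kernel, we measure accuracy by the local worst case

$$\mathcal E=\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \sup_{\|k'-k\|_{C^2}\le M/\sqrt n}\ n\,E_{k'}\,|\hat x-x^\star(k')|^2 .$$

> **(C)** Every protocol has $\mathcal E\ge V^\star$, even one designed with full knowledge of $k$. There is a single blind protocol that has $\mathcal E=V^\star$ for every $k$ satisfying our assumptions [17].

We first prove the lower bound. Let $\eta=k/Q$ be the firing hazard. Choose disjoint neighborhoods of the states $y_i$. Let $g_i(z,s)$ be smooth functions that vanish for $z$ outside the $i$th neighborhood and for $s$ near 1. The hazards $\eta\,(1+\sum_i\theta_i g_i)$ define kernels within $O(|\theta|)$ of $k$ in $C^2$. Since $Q=\exp(-\int_0^c\eta)$, implicit differentiation of $G=0$ at $\theta=0$ gives

$$\frac{\partial x^\star}{\partial\theta_i}=\tfrac12A_i\,D^{-1}e_i,\qquad A_i=\int_0^{x^\star_{i+1}}g_i(y_i,s)\,\eta(y_i,s)\,ds .$$

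One beat at $(z,c)$ carries Fisher information $\int_0^c g_i^2k\,ds+O(|\theta|)$ about $\theta_i$ [18]. Scores from different beats are uncorrelated, and the $g_i$ have disjoint supports. The information matrix of the whole record is therefore diagonal. Its entries are $n\,[I_i(\mu)+O(|\theta|)]$, where $\mu$ is the time-averaged distribution of $(z_t,c_t)$ and

$$I_i(\mu)=\int\mu(dz,dc)\int_0^c g_i(z,s)^2\,k(z,s)\,ds .$$

Give the $\theta_i$ independent smooth prior densities of width $M/\sqrt n$. Their prior information is $Cn/M^2$. The van Trees inequality [19], summed over the coordinates of $x^\star$, gives

$$n\,E|\hat x-x^\star|^2\ \ge\ \sum_i\frac{\kappa_iA_i^2+o(1)}{I_i(\mu^{(n)})+C/M^2+o(1)},$$

where $\mu^{(n)}$ is now also averaged over the prior. Use $A^2/I\ge2A-I$, pass to a weak limit of $\mu^{(n)}$, and let $M\to\infty$. For every choice of $g$, this yields

$$\mathcal E\ \ge\ \min_{\mu\in\mathcal S}W(g,\mu),\qquad W(g,\mu)=\sum_i\kappa_i\,[\,2A_i-I_i(\mu)\,].$$

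The function $W$ is continuous, concave in $g$ and affine in $\mu$. The minimax theorem [20] then gives $\mathcal E\ge\min_\mu\sup_gW(g,\mu)$.

For fixed $\mu$, take $g_i=b_i(z)a_i(s)$, where $0\le b_i\le1$, $b_i(y_i)=1$, and the support of $b_i$ shrinks to $y_i$. Then

$$I_i(\mu)\to\int_0^1a_i(s)^2\,k(y_i,s)\,\mu_i(s)\,ds .$$

Let $a_i$ approach, boundedly and almost everywhere, the function that equals $\min\{K,\,1/(Q(y_i,s)\mu_i(s))\}$ for $s\le x^\star_{i+1}$ and zero beyond. As $K\to\infty$, the resulting value of $W$ increases to $V(\mu)$. Hence $\mathcal E\ge V^\star$.

We now construct the blind protocol. Let the true kernel be any $k'$ within $M/\sqrt n$ of $k$. Its orbit is within $O(n^{-1/2})$ of $x^\star$, and all the estimates below are uniform in $k'$.

Run the search as before. Replace coordinates of $\tilde x$ that agree to within $n^{-1/3}$ by their mean. This preserves Eq. 4 and ensures that $\tilde x_i=\tilde x_j$ exactly when $x_i^\star=x_j^\star$. Put $\tilde y_i=Z_i(\tilde x)$. Next, observe $n^{9/10}$ unstimulated beats and form a histogram estimate $\tilde k$ of the kernel. With overwhelming probability its error is uniformly $O(w)$, where $w=n^{-1/(2d+8)}$ [21]. We condition on these preliminary stages having succeeded.

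Divide $[0,\tilde x_{i+1}]$ into $L$ equal bins with endpoints $u_{i0},\dots,u_{iL}$. Call a beat a *trial* of bin $(i,j)$ if the state is $\tilde y_i$, the threshold is at least $u_{ij}$, and no spike has occurred by time $u_{i,j-1}$. The trial succeeds if no natural spike occurs by $u_{ij}$. The outcome is observable, and the success probability is

$$q_{ij}=Q(\tilde y_i,u_{ij})/Q(\tilde y_i,u_{i,j-1}),$$

with $Q$ that of the kernel in force. The product of the $q_{ij}$ over $j$ is $G_i(\tilde x)+\tfrac12$, and each $1-q_{ij}$ is of exact order $1/L$.

A *plan* is a rule, which may use feedback and randomization, for choosing $L$ consecutive thresholds starting from the state $\tilde y_1$. Let $\rho_{ij}$ be its expected number of trials of bin $(i,j)$ per beat, and define its cost as

$$U=\sum_{i,j}\kappa_i\,\frac{1-q_{ij}}{q_{ij}\,\rho_{ij}} . \tag{8}$$

Tildes on $U$ and $\rho_{ij}$ denote the values predicted from $\tilde k$ and $\tilde D$. The protocol selects a plan whose $\tilde U$ is within $1/n$ of the infimum. For the rest of the experiment, it alternates between forcing the state to $\tilde y_1$ and running this plan.

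We claim that the selected plan has $\tilde U\le V^\star+o(1)$. Take any $\mu\in\mathcal S$ with all $\mu_i(x^\star_{i+1})>0$. Such distributions approach the infimum in Eq. 7, because

$$V\big((1-\epsilon)\mu+\epsilon\mu^0\big)\le V(\mu)/(1-\epsilon).$$

Suppose for the moment that the kernel is $k$ and that $\tilde x=x^\star$. Consider the plan that draws a state according to $\mu$, forces the system to it, and from then on draws each threshold from the conditional distribution $\mu(dc\,|\,z)$. By stationarity, the coordinates of the drawn state are almost surely less than 1, so the forcing ends in finite time. Every later pair $(z,c)$ has distribution $\mu$. The time-averaged distribution over $L$ beats therefore tends to $\mu$ in total variation, and

$$\rho_{ij}=Q(y_i,u_{i,j-1})\,\mu_i(u_{ij})\,(1+o(1))$$

uniformly over the bins. With these values, Eq. 8 is a Riemann sum for Eq. 7. Since $1/\mu_i$ is bounded and monotone on the range of integration, $U\to V(\mu)$ for any bins whose widths tend to zero.

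To transfer this plan to the actual $\tilde x$, let $\psi$ be the piecewise linear map of $[0,1]$ that fixes the endpoints and takes each $x_i^\star$ to $\tilde x_i$. Its slopes are $1+O(Ln^{-2/5})$. Because $\psi$ is increasing, it commutes with the minimum in Eq. 1. Apply the preceding paragraph with bin endpoints $\psi^{-1}(u_{ij})$, and then relabel all intervals and thresholds by $\psi$. This gives a plan at $\tilde x$ with the same cost, for a kernel uniformly within $O(Ln^{-2/5})$ of $k$.

Changing a kernel uniformly by $O(w)$ changes the distribution of a run of $L$ beats by $O(Lw)$ in total variation. It therefore changes $\rho_{ij}$ by $O(Lw)$ and $q_{ij}$ by $O(w)$. In any plan of bounded cost, Eq. 8 requires $\rho_{ij}\ge1/(CL)$, so the relative change in the cost is $o(1)$. Passing from the relabeled kernel to $\tilde k$ proves the claim. Passing from $\tilde k$ to $k'$ shows that the selected plan also has true cost $U\le V^\star+o(1)$, and that $\rho_{ij}/\tilde\rho_{ij}=1+O(L^2w)$.

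It remains to turn this cost into an error. Each forcing takes a bounded mean time with a geometric tail. With overwhelming probability, the plan is thus run at least $(1-C/L)\,n/L$ times. The runs are independent, and each yields between $0$ and $L$ trials of a given bin, with mean $L\rho_{ij}$. By Hoeffding's inequality, with overwhelming probability every bin receives at least

$$m_{ij}=\big\lfloor(1-L^{-1/2})\,n\,\tilde\rho_{ij}\big\rfloor$$

trials. Let $\hat q_{ij}$ be the fraction of successes in the first $m_{ij}$ of them. Whether a trial takes place is settled before its outcome. We may therefore regard the outcomes as drawn in advance from independent sequences of coin tosses, one sequence for each bin.

The product-limit estimates [16] $\hat G_i=\prod_j\hat q_{ij}-\tfrac12$ are then independent and unbiased for $G_i(\tilde x)$. Their variances are

$$\Big(\prod_jq_{ij}\Big)^2\Big[\prod_j\Big(1+\frac{1-q_{ij}}{q_{ij}m_{ij}}\Big)-1\Big]=\frac{1+o(1)}{4n}\sum_j\frac{1-q_{ij}}{q_{ij}\,\rho_{ij}} .$$

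Substituting in Eq. 5 gives $n\,E|\hat x-x^\star(k')|^2\le U+o(1)\le V^\star+o(1)$. This completes the proof of (C).

For a concrete case, take the Hénon map of Ref. [7],

$$f(s_t,s_{t-1})=1.4+0.3\,s_{t-1}-s_t^2,$$

with additive Gaussian noise of standard deviation $\sigma$ [22]. Here $D=J/(\sigma\sqrt{2\pi})$, and row $i$ of $J$ has entries $0.3$, $-2x_i$ and $-1$ in columns $i-1$, $i$ and $i+1$.

For the period-4 orbit $(0.893,\,0.305,\,1.575,\,-0.989)$, the rows of $J^{-1}$ have lengths $0.78$, $1.12$, $0.37$ and $0.66$. At the noise level $\sigma=0.05$ that concealed most of this orbit in the bifurcation diagram, Eq. 6 gives asymptotic standard errors

$$(0.049,\ 0.070,\ 0.023,\ 0.041)/\sqrt N .$$

These values are calculated from the formula and do not come from a simulation. All four points are measurable, and a single test per phase contributes an error comparable to the noise in a single beat.

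Reaching the orbit in this example does not require rare large fluctuations. Let $x_t$ be any periodic orbit of the Hénon map. Its largest magnitude $m$ satisfies $m^2\le1.4+1.3m$, so $|x_t|\le2$. Start from steady pacing at the state $(0,0)$, and impose the intervals $v_t=(1-\alpha_t)x_t$, where $\alpha_t=(2/3)^t$ for $t\ge0$ and $\alpha_{-1}=1$. The margin for capture is

$$\begin{aligned}f(v_t,v_{t-1})-v_{t+1}={}&1.4\,\alpha_t+\alpha_t(1-\alpha_t)\,x_t^2-0.3\,(\alpha_{t-1}-\alpha_t)\,x_{t-1}\\&-(\alpha_t-\alpha_{t+1})\,x_{t+1}\ \ge\ 0.4\,\alpha_t .\end{aligned}$$

For $\sigma<1$, stop at the first $T$ with $\alpha_T\le\sigma$, and then impose $x_{T+1}$ and $x_{T+2}$. These last two margins are at least $-\sigma$ and $-0.6\sigma$. With $\Phi$ the normal distribution function, all the beats capture with probability at least

$$\Phi(-1)\,\Phi(-0.6)\prod_{j\ge0}\Phi\big(0.4\cdot1.5^{\,j}\big)>0.01 .$$

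The state can thus be placed exactly on any point of any periodic orbit in $O(1+\log(1/\sigma))$ beats, with a success probability bounded below independently of the noise level and the period.

The advantage of control over observation comes from the fact that a captured interval contains no noise. An experimenter can return to precisely the same state many times, and so has no need to interpolate the unknown map. Our results are asymptotic, and they assume a stationary preparation with finite memory and a positive noise density. The search grid grows exponentially with $p$, and we give no efficient algorithm for selecting the optimal plan. The half-capture criterion and the error bars of Eq. 6, however, require only a programmable stimulator and a count of captured beats.

---

[1] A. Garfinkel, M. L. Spano, W. L. Ditto, and J. N. Weiss, Science **257**, 1230 (1992).

[2] S. J. Schiff, K. Jerger, D. H. Duong, T. Chang, M. L. Spano, and W. L. Ditto, Nature **370**, 615 (1994).

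[3] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[4] L. Glass and W. Zeng, Int. J. Bifurcation Chaos **4**, 1061 (1994).

[5] D. J. Christini and J. J. Collins, Phys. Rev. Lett. **75**, 2782 (1995).

[6] P. So, E. Ott, T. Sauer, B. J. Gluckman, C. Grebogi, and S. J. Schiff, Phys. Rev. E **55**, 5398 (1997).

[7] D. T. Kaplan, "Applying blind chaos control to find periodic orbits," arXiv:nlin/0001058 (2000).

[8] D. J. Christini and D. T. Kaplan, Phys. Rev. E **61**, 5149 (2000). For the stability of one-sided feedback, see also K. Hall and D. J. Christini, arXiv:nlin/0008015.

[9] M. W. Slutzky, P. Cvitanović, and D. J. Mogul, J. Neurosci. Methods **118**, 153 (2002). Their "state-point forcing" is the closest precedent for the tests used here.

[10] J. Sieber, A. Gonzalez-Buelga, S. A. Neild, D. J. Wagg, and B. Krauskopf, Phys. Rev. Lett. **100**, 244101 (2008).

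[11] H. Robbins and S. Monro, Ann. Math. Stat. **22**, 400 (1951).

[12] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967). The average of $N$ variables in $[0,1]$ differs from the average of their conditional means, given the past, by more than $a$ with probability at most $2e^{-2Na^2}$.

[13] C. J. Stone, Ann. Stat. **8**, 1348 (1980).

[14] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Theorem 2.2. If two distributions have Kullback–Leibler divergence at most $K$, any test between them errs with probability at least $e^{-K}/4$ under one of them.

[15] J. Tarbouriech and A. Lazaric, arXiv:1902.11199; P. Glynn, R. Johari, and M. Rasouli, arXiv:2006.05591; M. Mutný, T. Janik, and A. Krause, arXiv:2206.14332.

[16] E. L. Kaplan and P. Meier, J. Am. Stat. Assoc. **53**, 457 (1958).

[17] The protocol must be told which entry of its list to refine, for instance by an open set that contains $x^\star$ and whose closure contains no other solution. It makes no other use of this set. Its preliminary data take finitely many values, so the choice of plan raises no question of measurability.

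[18] At $\theta=0$, the score of a beat of length $s$ is $\mathbf 1_{\rm escape}\,g_i(z,s)-\Gamma(s)$, where $\Gamma(s)=\int_0^sg_i\eta$. Since $E\,\Gamma^2=2\int_0^c\Gamma g_i\eta Q=2\int_0^c\Gamma g_ik$, the cross term cancels and the second moment is $\int_0^cg_i^2k$. At general $\theta$, replace $g_i$ by $g_i/(1+\theta_ig_i)$ and use the perturbed kernel.

[19] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995). Let a regular experiment have information matrix $\mathcal I(\theta)$. Let the prior be smooth, vanish on the boundary of a box, and have information matrix $\mathcal I_0$. Then any estimator of a $C^1$ function $\phi$ satisfies $E(\hat\phi-\phi)^2\ge v^{\mathsf T}(E\,\mathcal I+\mathcal I_0)^{-1}v$, where $v=E\,\nabla\phi$.

[20] M. Sion, Pacific J. Math. **8**, 171 (1958). For a separately continuous function that is concave on one convex set and convex on another, compact, convex set, the supremum over the first and the minimum over the second may be interchanged.

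[21] Use cells of width of order $w$. Every block of $d$ unstimulated beats ends in a given state cell with conditional probability at least $w^d/C$. By [12], with overwhelming probability each state cell is visited $N\ge n^{9/10}w^d/C'$ times. By [12] again, with a union bound over $N\le n$, the frequency of each next-interval cell is within $LN^{-1/2}$ of its average conditional probability. The error in the density is thus $O\big(w+L/(w\sqrt N)\big)=O(w)$.

[22] To meet our standing assumptions literally, modify $f$ smoothly outside $[-2,2]^2$ so that $|f|\le4$ and any added orbits are nondegenerate. Then condition the intervals to lie in $[-6,6]$ and rescale. At $\sigma=0.05$ the conditioning affects none of the digits quoted. The ramp calculation uses the unconditioned Gaussian and never leaves $[-2,2]^2$.
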